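\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\title[Resolvent bounds far away from trapped sets]{An elementary proof of
exponential lower resolvent bounds far away from trapped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Datchev and Jin on radial semiclassical
Schr\"odinger operators: there is a threshold radius outside of which the cutoff
resolvent is $O(1/h)$, and just inside of which it is exponentially large. We use
no WKB, Airy, or Bessel asymptotics. The upper bound comes from one energy
identity, valid for all angular momenta at once, and the lower bound comes from
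convexity and Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the threshold phenomenon discovered in \cite{dj}, and then
compare our proof of it with the existing ones.

\subsection{Semiclassical resolvent estimates}
Consider
\[
P=-h^2\Delta+V(x)
\]
on $\mathbb R^n$, $n\ge2$. The potential is real, and until \S\ref{s:main} it is
also smooth and compactly supported.

\begin{que}
Given $E_0>0$, where must a bounded open set $U$ lie in order that
\begin{equation}\label{e:non}
\|{\bf 1}_U(P-E\pm i0)^{-1}{\bf 1}_U\|\le C/h
\end{equation}
for $E$ near $E_0$ and $h$ small?
\end{que}

When no classical trajectory of energy $E_0$ is trapped, any $U$ will do, by
work of Robert and Tamura \cite{rt}. In general the norm is at most $e^{C/h}$,
by work of Burq \cite{b1,b2}, and Cardoso and Vodev \cite{cv} proved that
\eqref{e:non} persists for $U$ outside a large enough ball. Datchev, Dyatlov,
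and Zworski \cite{ddz} showed that it is not enough to move only one of the two
cutoffs far away. Datchev and Jin then found that the ball may have to be much
larger than the support of $V$:

\begin{thm}[{\cite[Theorem 1]{dj}}]\label{t:first}
Let $V\in C_c^\infty(B(0,1))$ be radial and somewhere negative, and let $U$ be a
neighborhood of $\partial B(0,R)$, where $R>1$. For a suitable $C>0$, every
$E_0\in(0,1/(CR^2)]$ has the property that
\[
\sup_{|E-E_0|\le Ch}\|{\bf 1}_U(P-E\pm i0)^{-1}{\bf 1}_U\|\ge e^{1/(Ch)}
\]
once $h$ is small enough.
\end{thm}

This is a consequence of their main theorem, restated below as
Theorem~\ref{t:main}, which finds the exact radius $r_2$ at which
\eqref{e:non} begins to hold. We reprove both results in full.

\subsection{Earlier proofs and the present one}
After separation of variables, the proof in \cite{dj} computes the resolvent
kernel asymptotically in three regimes. It rests on Olver's error bounds
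\cite{o} for Liouville--Green and Airy approximations, which have to be made
uniform in the angular momentum and then matched. For compactly supported radial
$L^\infty$ potentials, Datchev, Galkowski, and Shapiro \cite{dgs} prove the upper
bound, with the sharp radius, using WKB and uniform Bessel asymptotics.

Our upper bound uses instead the weighted energy method of \cite{cv,d,gs}. That
method is known to give a radius of the right order of magnitude \cite{gs}, and
Vodev \cite{v} has applied it to radial potentials one spherical harmonic at a
time. What we add is that the energy identity can be started at any radius beyond
$r_2$, because the boundary term there has the favorable sign \emph{for every
angular momentum} (Lemma~\ref{l:sign}). The position of the turning point then
plays no role. The proof of this lemma is a comparison argument of classical
Sturm type. It sharpens the observation, used in \cite{dgs}, that the regular
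solution increases while it is in the classically forbidden region.

For the lower bound we take the energy to be an interior Dirichlet eigenvalue,
as in \cite{dj}, and we cut off an exact solution inside one of the two sets, as
in \cite[\S2]{ddz}. Both of those papers cross the turning point with Airy
functions. We put the Dirichlet condition just before the turning point and cross
it with Gronwall's inequality. This loses an exponential factor, but one whose
rate is as small as we please.

We do not recover the precise asymptotics of the kernel found in \cite{dj}. The
two theorems do not need them.

\subsection{Outline of the rest of the paper}
The main theorem is stated in \S\ref{s:main}. Four one-dimensional lemmas are
proved in \S\ref{s:ode}, and the theorems are deduced from them in
\S\ref{s:proofs}.

\subsection{Notation}
We write $r=|x|$, primes for derivatives in $r$, ${\bf 1}_U$ for the indicator
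function of $U$, and $B(0,R)$ for the ball of radius $R$ about the origin.
Unlabeled norms are $L^2$ norms or $L^2\to L^2$ norms. Constants $C>0$ may vary
between occurrences but never depend on $h$, $E$, or the angular momentum $m$.
Statements containing $\pm i0$ hold for both signs.

\section{Main theorem}\label{s:main}

Let $V(x)=V_0(r)$, where $V_0\in C^2((0,\infty);\mathbb R)$ is bounded below and
\[
|V_0(r)|+r|V_0'(r)|\le Cr^{-2}\qquad\text{for } r\ge1.
\]
These conditions follow from the ones in \cite[\S2]{dj}. Fix any selfadjoint
realization of $P$ whose domain contains $C_c^\infty(\mathbb R^n\setminus\{0\})$.
The effective potential at angular momentum $m$ is
\[
V_m(r)=V_0(r)+mr^{-2}.
\]
Given $E_0>0$, we assume as in \cite{dj} that the three numbers
\begin{gather*}
M_0=\sup\{m\ge0 : V_m=E_0\text{ at two or more points}\},\\
r_2=\max V_{M_0}^{-1}(E_0),\qquad
r_1=\max\big(V_{M_0}^{-1}(E_0)\setminus\{r_2\}\big)
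\end{gather*}
exist and are finite, and that
\begin{equation}\label{e:mon}
V_{M_0}'<0\quad\text{on }[r_2,\infty).
\end{equation}
When $V_0(r)=E_0+O(r^2)$ as $r\to0$, we allow the origin to count as a point of
$V_0^{-1}(E_0)$. This includes the well centered at the origin discussed in
\cite[\S2]{dj}, for which $M_0=r_1=0$. In particular, $r_1>0$ whenever $M_0>0$.

\begin{thm}[{\cite[Theorem 3]{dj}}]\label{t:main}
Under the above assumptions the following hold.
\begin{enumerate}
\item For every bounded open set $U$ whose closure does not meet
$\overline{B(0,r_2)}$, there are an open interval $I\ni E_0$ and $C_0>0$ such
that, for all small $h$,
\begin{equation}\label{e:upper}
\sup_{E\in I}\|{\bf 1}_U(P-E\pm i0)^{-1}{\bf 1}_U\|\le C_0/h.
\end{equation}
\item Let $U_L\supset\partial B(0,r_L)$ and $U_R\supset\partial B(0,r_R)$ be
bounded and open, with $r_1\le\min(r_L,r_R)\le r_2$. There are $C_1,C_2>0$ such
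that, for all small $h$,
\begin{equation}\label{e:lower}
\sup_{|E-E_0|\le C_1h}\|{\bf 1}_{U_L}(P-E\pm i0)^{-1}{\bf 1}_{U_R}\|\ge e^{C_2/h}.
\end{equation}
If $M_0>0$, then along some sequence $h\to0^+$ we also have
\begin{equation}\label{e:seq}
\|{\bf 1}_{U_L}(P-E_0\pm i0)^{-1}{\bf 1}_{U_R}\|\ge e^{C_2/h}.
\end{equation}
\end{enumerate}
\end{thm}

In \cite{dj}, the bound \eqref{e:seq} is stated under the assumption
$\max V<E_0$. That assumption implies ours, since $M_0=r_2^2(E_0-V_0(r_2))$.

Following \cite[\S4.2]{dj}, it is useful to read the hypotheses in terms of
\[
\Phi_E(r)=r^2(E-V_0(r)),\qquad \Phi=\Phi_{E_0},\qquad\text{so that}\quad
V_m-E=r^{-2}(m-\Phi_E).
\]
We claim that
\begin{equation}\label{e:shape}
\Phi\le M_0\text{ on }(0,r_2],\qquad \Phi<M_0\text{ on }(r_1,r_2),\qquad
\Phi'\ge r/C\text{ on }[r_2,\infty).
\end{equation}
Indeed, $\Phi'/r=2(E_0-V_{M_0})-rV_{M_0}'$ is positive on $[r_2,\infty)$ by
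\eqref{e:mon} and tends to $2E_0$, which gives the third statement. If
$\Phi(r)>M_0=\Phi(r_2)$ for some $r<r_2$, then every $m\in(M_0,\Phi(r))$ would be
a value of $\Phi$ on both $(r,r_2)$ and $(r_2,\infty)$, contrary to the definition
of $M_0$. This gives the first statement, and the second follows by the
definition of $r_1$.

Thus $V_{M_0}\ge E_0$ on $(0,r_2]$, strictly on $(r_1,r_2)$, and
\begin{equation}\label{e:quad}
V_{M_0}(r)-E_0\le C(r-r_1)^2\quad\text{near }r_1,
\end{equation}
by Taylor's theorem if $r_1>0$ and by assumption if $r_1=0$.

\section{Semiclassical ODE estimates}\label{s:ode}

We begin with the standard separation of variables, through which the resolvents
are defined in \cite{dj}. After conjugation by $r^{(n-1)/2}$, the operator $P$
acts on spherical harmonics of degree $\ell\ge0$ as a selfadjoint realization of
\[
P_m=-h^2\partial_r^2+V_m\quad\text{on }L^2((0,\infty)),\qquad
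m=m_\ell=h^2\sigma_\ell,\qquad
\sigma_\ell=\big(\ell+\tfrac n2-1\big)^2-\tfrac14.
\]
For compact intervals $J,J'\subset(0,\infty)$ we have
\begin{equation}\label{e:sep}
\|{\bf 1}_J(|x|)(P-E\pm i0)^{-1}{\bf 1}_{J'}(|x|)\|
=\sup_{\ell\ge0}\|{\bf 1}_J(P_{m_\ell}-E\pm i0)^{-1}{\bf 1}_{J'}\|.
\end{equation}
Call a function \emph{regular} if it agrees near $0$ with an element of the
domain of $P_m$. We use two textbook facts.
\begin{enumerate}
\item[(A)] If $m\ge3h^2/4$, which is the case whenever $\ell\ge1$, then $P_m$ is
essentially selfadjoint on $C_c^\infty((0,\infty))$
\cite[Theorems X.7, X.8, X.10]{rs}. Its domain is therefore
$\{u\in L^2:P_mu\in L^2\}$. Being also the Friedrichs domain, it is contained in
$H_0^1$, so regular functions tend to $0$ as $r\to0$.
\item[(B)] Let $E>0$. The regular solutions of $P_mu=Eu$ are the complex
multiples of one real solution. If $f\in L^2$ has compact support in
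$(0,\infty)$, then $u=(P_m-E\mp i0)^{-1}f$ is the unique regular solution of
$(P_m-E)u=f$ such that, for some $\alpha\in\mathbb C$,
\[
u=\alpha e^{\pm ir\sqrt E/h}+o(1),\qquad hu'=\pm i\sqrt E\,u+o(1)
\qquad\text{as }r\to\infty.
\]
This is the Green's function formula built from the regular solution and the
Jost solution. The latter exists because $V_m$ is integrable at infinity.
\end{enumerate}
To a solution of $(P_m-E)u=f$ we attach the energy
\begin{equation}\label{e:G}
G=|hu'|^2+(E-V_m)|u|^2,\qquad\text{which obeys}\quad
G'=-V_m'|u|^2-2\re(f\bar u').
\end{equation}

Lemmas \ref{l:sign} and \ref{l:ext} below give the upper bound, and Lemmas
\ref{l:eig} and \ref{l:quasi} give the lower bounds.

\begin{lem}\label{l:sign}
Suppose that $\Phi_E\le\Phi_E(a)$ on $(0,a]$ and $\Phi_E(a)\ge3h^2/4$. Then, for
every $m$, a regular solution of $P_mu=Eu$ on $(0,a]$ has $G(a)\ge0$.
\end{lem}

The idea is that if $a$ is classically forbidden, then every smaller radius is
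even more so. Hence $u$ arrives at $a$ growing at least at the rate
$h^{-1}\sqrt{V_m(a)-E}$, and this is what $G(a)\ge0$ says.

\begin{proof}
If $V_m(a)\le E$, both terms of $G(a)$ are nonnegative. Otherwise put
$k=V_m(a)-E>0$. Then $m>\Phi_E(a)\ge3h^2/4$, so $u(r)\to0$ as $r\to0$ by (A).
For $r\le a$ we have
\[
V_m(r)-E=\frac{m-\Phi_E(r)}{r^2}\ge\frac{m-\Phi_E(a)}{a^2}=k.
\]
It follows that $h^2(|u|^2)''=2|hu'|^2+2(V_m-E)|u|^2\ge0$. A nonnegative convex
function which vanishes at $0$ is nondecreasing, so
\[
\big(|hu'|^2-k|u|^2\big)'=(V_m-E-k)\,(|u|^2)'\ge0.
\]
Hence $G(a)=|hu'(a)|^2-k|u(a)|^2\ge-k|u(r)|^2$ for all $r<a$. Now let $r\to0$.
\end{proof}

\begin{lem}\label{l:ext}
Fix $a>r_2$. There is an open interval $I\ni E_0$ such that the following holds
for small $h$, uniformly in $E\in I$ and $m\ge-h^2/4$. If $f\in L^2$ has compact
support in $[a,\infty)$ and $u=(P_m-E\pm i0)^{-1}f$, then
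\begin{equation}\label{e:ext}
\int_a^\infty r^{-3}\big(|u|^2+|hu'|^2\big)\,dr
\le\frac C{h^2}\int_a^\infty r^3|f|^2\,dr.
\end{equation}
\end{lem}

Here the idea is that, when $f=0$, we have $(r^2G)'=2r|hu'|^2+\Phi_E'|u|^2$. The
angular momentum has dropped out, and both terms are nonnegative beyond $r_2$. We
only need to flatten the weight $r^2$ at infinity.

\begin{proof}
Since $\Phi_E=\Phi+(E-E_0)r^2$, by \eqref{e:shape} we can choose $\gamma>0$ and
$I\Subset(0,\infty)$ so that $\Phi_E'\ge4\gamma r$ on $[r_2,\infty)$ for $E\in I$.
Also $\Phi(a)>M_0\ge0$ and $\Phi\le M_0$ on $(0,r_2]$. So, after shrinking $I$,
the hypotheses of Lemma~\ref{l:sign} hold for $E\in I$ and $h$ small. Therefore
$G(a)\ge0$.

On $[a,\infty)$ the function $r^3V_m'=r^3V_0'-2m$ is bounded above, uniformly in
$m$. Fix $\varepsilon>0$ with $\varepsilon r^3V_m'\le2\gamma$ there, and put
\[
w=\frac{r^2}{1+\varepsilon r^2},\qquad\text{so that}\quad
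w'=\frac{2r}{(1+\varepsilon r^2)^2}\ge\frac1{Cr^3}\quad\text{on }[a,\infty).
\]
By \eqref{e:G},
\[
(wG)'=w'|hu'|^2+\big(w(E-V_m)\big)'|u|^2-2w\re(f\bar u'),
\]
and by direct computation
\[
\big(w(E-V_m)\big)'=\tfrac12w'\big(r^{-1}\Phi_E'-\varepsilon r^3V_m'\big)\ge\gamma w'.
\]
We integrate over $[a,\infty)$. Since $G(a)\ge0$, $w\le1/\varepsilon$, and
$G\to2E|\alpha|^2$ by (B), this gives
\begin{equation}\label{e:int}
\int_a^\infty r^{-3}\big(|u|^2+|hu'|^2\big)\,dr\le C|\alpha|^2+C\int_a^\infty|fu'|\,dr.
\end{equation}
To bound $\alpha$, consider the flux $h^2\im(\bar uu')$. It vanishes at $a$,
because $u$ is a multiple of a real function on $(0,a]$. Its derivative is
$-\im(\bar uf)$, and its absolute value tends to $h\sqrt E|\alpha|^2$. Hence
$h\sqrt E|\alpha|^2\le\int|fu|\,dr$, and the right side of \eqref{e:int} is at most
\[
\frac Ch\int_a^\infty|f|\big(|u|+|hu'|\big)\,dr.
\]
The left side of \eqref{e:int} is finite, so \eqref{e:ext} follows from the
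Cauchy--Schwarz inequality.
\end{proof}

We now choose the energies for the lower bounds. For $b\in(r_1,r_2)$ and
$m\ge3h^2/4$, let
\[
\lambda_b(m,h)=\inf\Big\{\int_0^b\big(|h\phi'|^2+V_m|\phi|^2\big)dr:
\phi\in C_c^\infty((0,b)),\ \|\phi\|=1\Big\}.
\]
The closure of this quadratic form has domain contained in $H_0^1((0,b))$, which
embeds compactly in $L^2$. So $\lambda_b$ is an eigenvalue: the equation
$P_mv=\lambda_bv$ has a nonzero real solution $v\in L^2((0,b))$ with $v(b)=0$.

\begin{lem}\label{l:eig}
Fix $b\in(r_1,r_2)$ and $\eta>0$.
\begin{enumerate}
\item There is $C_1>0$ such that for every small $h$ some $\ell\ge1$ satisfies
$|m_\ell-M_0|\le\eta$ and $|\lambda_b(m_\ell,h)-E_0|\le C_1h$.
\item If $M_0>0$, there is a sequence $h\to0^+$ along which some $\ell\ge1$,
depending on $h$, satisfies $|m_\ell-M_0|\le\eta$ and $\lambda_b(m_\ell,h)=E_0$.
\end{enumerate}
\end{lem}

Both parts come from a trial function of width $\sqrt h$ at the bottom of the well.

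\begin{proof}
If $m\ge M_0$, then $V_m\ge E_0$ on $(0,b)$, so $\lambda_b\ge E_0$. For an upper
bound, fix a nonzero $\psi\in C_c^\infty((1,2))$ and test with
$\psi((r-r_1)/\sqrt h)$. By \eqref{e:quad}, for small $h$ and any $m\ge3h^2/4$,
\begin{equation}\label{e:trial}
\lambda_b(m,h)\le E_0+Ch+\max_{\sqrt h\le r-r_1\le2\sqrt h}\frac{m-M_0}{r^2}.
\end{equation}

(1) Take the least $\ell\ge1$ with $m_\ell\ge M_0$. If $M_0>0$, then $r_1>0$,
$\ell=O(1/h)$, and $m_\ell-M_0\le m_\ell-m_{\ell-1}=h^2(2\ell+n-3)=O(h)$. If
$M_0=0$, then $\ell=1$, $m_\ell=O(h^2)$, and $r^2\ge h$ in \eqref{e:trial}. In
both cases the last term of \eqref{e:trial} is $O(h)$.

(2) We may assume $\eta<M_0$. Fix a large $\ell$ and let $h$ vary. Then
$\lambda_b(h^2\sigma_\ell,h)$ is an infimum of affine functions of $h^2$, so it is
concave in $h^2$ and hence continuous. When $h^2\sigma_\ell=M_0$ it is at least
$E_0$. When $h^2\sigma_\ell=M_0-\eta$ it is at most $E_0+Ch-\eta/b^2<E_0$, by
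\eqref{e:trial}. So it equals $E_0$ at some intermediate $h$, and this $h$ tends
to $0$ as $\ell\to\infty$.
\end{proof}

\begin{lem}\label{l:quasi}
Let $r_1<c<d<\min(r_R,r_2)$. Choose $\kappa>0$ with $V_{M_0}-E_0>\kappa^2$ on
$[c,d]$, and put $C_2=\kappa(d-c)/4$. For every small enough $\delta>0$ there is
$\eta>0$ with the following property. Let
\[
b=\min(r_R,r_2)-\delta,\qquad J_L=[c,d],\qquad J_R=[r_R-\delta,r_R+\delta].
\]
If $h$ is small, $m\ge3h^2/4$, $E=\lambda_b(m,h)$, and
$\max(|m-M_0|,|E-E_0|)\le\eta$, then
\[
\|{\bf 1}_{J_L}(P_m-E\pm i0)^{-1}{\bf 1}_{J_R}\|\ge e^{C_2/h}.
\]
\end{lem}

The idea is to follow the eigenfunction in both directions from $b$. Going
inward, it grows exponentially by convexity. Going outward, it can grow
exponentially only on an interval of length $2\delta$. Cutting it off in $J_R$
therefore makes a comparatively tiny error.

\begin{proof}
Let $A=2+\sup_{r\ge c}|V_{M_0}-E_0|$. Take $\delta$ so small that $b>d$,
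$2A\delta\le C_2$, and, in case $r_R>r_2$, also $r_2+\delta\le r_R-\delta$. By
\eqref{e:mon} and \eqref{e:shape} we can then take $\eta$ so small that
\begin{gather*}
V_m-E>0\text{ on }[c,b],\qquad V_m-E\ge\kappa^2\text{ on }[c,d],\\
|V_m-E|\le A-1\text{ on }[c,\infty),\qquad E-V_m\ge\eta\text{ on }[r_2+\delta,\infty).
\end{gather*}
Normalize the eigenfunction by $v(b)=0$ and $hv'(b)=-1$, and extend it to a
solution of $P_mv=Ev$ on $(0,\infty)$.

\emph{Going inward.} On $[c,b]$ the function $v$ is convex wherever it is
positive. Starting from $b$ and moving left, we find $hv'\le-1$ and
$v\ge(b-r)/h$ on all of $[c,b]$. In particular $v(d)\ge1$ for small $h$. The
function $z=v-\cosh(\kappa(d-r)/h)$ thus obeys $z(d)\ge0$, $z'(d)<0$, and
$h^2z''\ge\kappa^2z$ on $[c,d]$. The same reasoning shows that $z\ge0$ on
$[c,d]$. Integrating over the left half of this interval gives
\begin{equation}\label{e:big}
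\|{\bf 1}_{J_L}v\|\ge e^{2C_2/h}/C.
\end{equation}

\emph{Going outward.} Let $N=v^2+(hv')^2$. Then $N(b)=1$ and
\[
hN'=2(V_m-E+1)\,v\,hv'\le AN,
\]
so $N\le e^{2A\delta/h}\le e^{C_2/h}$ on $[b,b+2\delta]$. If $r_R\le r_2$, this
interval is $J_R$. If $r_R>r_2$, it ends at $r_2+\delta$. On
$[r_2+\delta,\infty)$ the energy $G$ of $v$ is comparable to $N$, and
$G'=-V_m'v^2\le Cr^{-3}G$, so $G\le CG(r_2+\delta)$ there. In either case,
\begin{equation}\label{e:small}
v^2+(hv')^2\le Ce^{C_2/h}\quad\text{on }J_R.
\end{equation}

\emph{Cutting off.} Let $\chi$ be smooth, equal to $1$ on $(0,r_R-\delta]$, and
equal to $0$ on $[r_R+\delta,\infty)$. Then
\[
f=(P_m-E)(\chi v)=-h^2\chi''v-2h^2\chi'v'
\]
is supported in $J_R$, and $\|f\|\le Ce^{C_2/(2h)}$ by \eqref{e:small}. The
function $\chi v$ is regular by (A) and vanishes for large $r$. So (B), with
$\alpha=0$, gives $(P_m-E\pm i0)^{-1}f=\chi v$ for both signs. Since $\chi=1$ on
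$J_L$, by \eqref{e:big} the norm in question is at least $e^{3C_2/(2h)}/C$. This
exceeds $e^{C_2/h}$ for small $h$.
\end{proof}

\section{Proofs of Theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of \eqref{e:upper}]
We have $U\subset\{a\le|x|\le a'\}$ for some $a'>a>r_2$. Apply \eqref{e:sep} with
$J=J'=[a,a']$, and bound every term of the supremum by Lemma~\ref{l:ext}.
\end{proof}

\begin{proof}[Proof of \eqref{e:lower} and \eqref{e:seq}]
Taking adjoints exchanges $U_L$ with $U_R$ and reverses the sign of $i0$, so we
may assume $r_L\le r_R$. An open set containing a sphere contains all nearby
concentric spheres. Hence, increasing $r_L$ and $r_R$ slightly if necessary, we
may assume $r_1<r_L\le\min(r_R,r_2)$.

Choose $r_1<c<d<r_L$ with $\{c\le|x|\le d\}\subset U_L$. By \eqref{e:shape},
there is $\kappa$ as in Lemma~\ref{l:quasi}. Take $\delta$ small enough for that
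lemma, and also so that $\{|x|\in J_R\}\subset U_R$. This fixes $b$ and $\eta$.
Now apply Lemma~\ref{l:quasi} with $m=m_\ell$ and $E=\lambda_b(m_\ell,h)$, and use
\eqref{e:sep}. Choosing $\ell$ by Lemma~\ref{l:eig}(1) gives \eqref{e:lower}.
Choosing $h$ and $\ell$ by Lemma~\ref{l:eig}(2) gives \eqref{e:seq}.
\end{proof}

\subsection{Proof of Theorem \ref{t:first}}
We may assume that $U$ is bounded and open. Let $\mu=\max(-r^2V_0)>0$, and
suppose $0<E_0\le\mu/(4R^2)$. Then $\Phi=E_0r^2$ for $r\ge1$, and
$\max_{[0,1]}\Phi\ge\mu>\Phi(1)$. The level $\max_{[0,1]}\Phi$ is therefore
attained both in $(0,1)$ and in $(1,\infty)$, while each higher level is attained
only once. So
\[
M_0=\max_{[0,1]}\Phi\in[\mu,2\mu],\qquad r_1<1,\qquad r_2=\sqrt{M_0/E_0}\ge2R.
\]
Since $V_{M_0}=M_0r^{-2}$ for $r\ge1$, condition \eqref{e:mon} holds, and
\eqref{e:lower} applies with $U_L=U_R=U$ and $r_L=r_R=R$.

It remains to see that $C_1$ and $C_2$ can be chosen independently of $E_0$. Fix
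$[c,d]\subset(1,R)$ with $\{c\le|x|\le d\}\subset U$. On this interval
$V_{M_0}-E_0\ge3\mu/(4R^2)$, so we may take $\kappa^2=\mu/(2R^2)$, and this fixes
$C_2$. By the proof of Lemma~\ref{l:eig}, $C_1$ depends only on $n$ and on upper
bounds for $M_0$, for $1/r_1$, and for $|V_{M_0}''|$ near $r_1$. These are
uniform because $M_0\le2\mu$ and $\mu\le\Phi(r_1)\le r_1^2(\mu+\max|V|)$. The
theorem follows with $C=\max(4/\mu,\,C_1,\,1/C_2)$. \qed

\end{document}
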